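\documentclass[12pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Skl}{\mathcal{H}_{\rm Skl}}
\newcommand{\SoV}{\mathsf{S}}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Analytic Langlands Correspondence from\\ Symmetry and Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\begin{center}{\bf Abstract}\end{center}
{\small
We give a short proof of the analytic Langlands correspondence for
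$\mathrm{PSL}(2,\BC)$ on the sphere with $n\geq 4$ punctures, a theorem of
Ambrosino and Teschner. It states that the joint eigenspaces of the Baxter
operators are lines, labelled bijectively by the real opers. After Separation
of Variables, the point at which a Hecke operator acts appears on the same
footing as the separated variables. This forces every eigenstate to be a
product of solutions to an oper equation. Products belonging to different real
opers are orthogonal, by Stokes' theorem. Since the eigenstates are complete,
no real oper can be missing from the spectrum.
}
\end{quote}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The analytic Langlands correspondence of Etingof, Frenkel and Kazhdan
\cite{EFK1}, which builds on a proposal of Teschner \cite{Te}, predicts the
spectrum of the quantised Hitchin system on a Riemann surface $C$. The
square-integrable eigenstates should be labelled by the opers on $C$ whose
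monodromy is real. The spectral problem is best posed for the Hecke operators
\cite{EFK2}, a commuting family of integral operators indexed by the points
of $C$.

For rank two and genus zero it was shown in \cite{EFK3,EFK4} that the Hecke
operators have discrete spectrum, and that each eigenvalue, viewed as a
function on $C$, solves the equation of a real oper. The difficult question is
whether every real oper occurs. It was answered for four and five punctures in
\cite{EFK1,EFK3}. Ambrosino and Teschner \cite{AT} treated any number $n$ of
punctures by turning Sklyanin's Separation of Variables (SoV) \cite{Skl} into a
unitary transformation. They use it to attach a state to a real oper, and then
compute the action of the Hecke operators on this state. That computation is
the main part of their proof. It involves the SoV transformation for $n+1$
punctures, continuation to a non-unitary weight, a first order differential
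equation, two asymptotic limits, and a reflection identity.

Our aim is to show that no such computation is needed. In the separated
variables $y_1,\dots,y_d$, $d=n-3$, the proof has two steps. First, the result
of applying the Hecke operator at $y_0$ is symmetric in $y_0,y_1,\dots,y_d$.
An eigenstate with eigenvalue $\beta$ is therefore a multiple of
$\beta(y_1)\cdots\beta(y_d)$. Second, the scalar product of two such products is
a $d\times d$ determinant, and the difference of the two opers is a null vector
of the matrix. A real oper missing from the spectrum would thus give a non-zero
vector orthogonal to all eigenstates.

From the literature we take only the spectral theorem and the differential
equation for the eigenvalues, stated as (A) and (B) below. They are the starting
point of \cite{AT} as well, and no result of \cite{AT} is assumed. We never use
the action of the SoV transformation on the Hamiltonians. The proof also covers
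the untwisted case of \cite{EFK3}, which is excluded in \cite{AT}. It does not
give the explicit normalisation of the eigenvalues found in \cite{AT}.

Several ingredients are borrowed. The unitary SoV transformation is the one of
\cite{AT}; see \cite{GT} for the measure, and \cite{Fr} for the relation to
Drinfeld's construction of Hecke eigensheaves. The idea that symmetry implies
factorisation appears in \cite[Section 4.1]{AT}, where the symmetry comes from a
limit of the transformation for $n+1$ punctures. Here it comes from Fubini's
theorem. Orthogonality with respect to a determinantal weight is a classical
feature of multiparameter eigenvalue problems \cite{Atk,FW}. What we add is its
version for real opers, and its use in place of the verification of the Hecke
eigenvalue property.

\section{Analytic Langlands correspondence}

Let $C=\mathbb{P}^1\setminus\{z_1,\dots,z_n\}$ with $n\geq4$ and $z_n=\infty$.
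Sums and products over $r$ run from $1$ to $n-1$ unless indicated otherwise.
We put
\[
d=n-3,\qquad N=d+1,\qquad P(y)=\prod_r(y-z_r),
\]
so that $\deg P=d+2$. The punctures carry weights $j_r=-\frac12+\ii s_r$ with
$s_1,\dots,s_n\in\BR$. Either all $s_r$ are non-zero, as in \cite{AT}, or all of
them vanish, as in \cite{EFK3}.

\subsection{The Hilbert spaces}

Let $E\simeq\BC^N$ be a vector space with chosen linear coordinates, and let
$J\in-\frac N2+\ii\BR$. We write $\CH_J(E)$ for the Hilbert space of measurable
functions on $E$ with
\[
\Psi(\lambda v)=|\lambda|^{2J}\Psi(v)\quad(\lambda\in\BC^\times),\qquad
\|\Psi\|^2:=\int_{\BC^d}d\bm\xi\;|\Psi(\bm\xi,1)|^2<\infty .
\]
Substituting $v=\lambda(\bm\xi,1)$ shows that $2\pi\|\Psi\|^2$ is the integral of
$|\Psi|^2$ over the shell $R<|v|<eR$, for any $R>0$ and any norm on $E$.
A linear change of coordinates therefore only rescales $\|\Psi\|$ by a constant.
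Applying the Cauchy--Schwarz inequality on each shell gives
\begin{equation}\label{tempered}
\int_E dv\;\frac{|\Psi(v)|}{(1+|v|)^{N+1}}\leq c\,\|\Psi\|,
\end{equation}
so $\Psi$ is a tempered distribution.

Let $\bm1=(1,\dots,1)\in\BC^{n-1}$ and $V=\BC^{n-1}/\BC\bm1$, with coordinates
$x_r-x_1$, $r\geq2$. Functions on $V$ are the same as translation invariant
functions of $\bm x=(x_1,\dots,x_{n-1})$. The state spaces of the Hitchin system
are $\CH_i=\CH_{J_i}(V)$, $i\in\mathbb{Z}/2$, where
\[
J_0=\sum_rj_r-j_n,\qquad J_1=\sum_rj_r+j_n+1 .
\]

\subsection{Hecke and Baxter operators}

For $y\in C$ the Hecke operator $\mathbf H_y:\CH_i\to\CH_{i+1}$ is given by
\begin{equation}\label{Hecke}
\begin{aligned}
(\mathbf H_y\Psi)(\bm x)&=\frac1\pi\int_\BC d^2u\;(\mathbb H_y\Psi)(\bm x-u\bm1),\\
(\mathbb H_y\Psi)(\bm x)&=\prod_r\frac{|x_r|^{4j_r}}{|y-z_r|^{2j_r}}\;
\Psi\Big(\frac{y-z_1}{x_1},\dots,\frac{y-z_{n-1}}{x_{n-1}}\Big).
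\end{aligned}
\end{equation}
The integral converges absolutely for almost all $\bm x$, see
Lemma~\ref{estimate}. The eigenvalues are described in terms of opers.

\begin{defn}
An oper on $C$ is a differential operator $\pa_y^2+t(y)$ with
\[
t(y)=\sum_r\Big(\frac{\delta_r}{(y-z_r)^2}+\frac{E_r}{y-z_r}\Big),\qquad
t(y)=\frac{\delta_n}{y^2}+\CO(y^{-3})\quad\text{for }y\to\infty,
\]
where $E_r\in\BC$ and $\delta_r=-j_r(j_r+1)$.\footnote{The sign is chosen to
give the local exponents $-j_r$ and $j_r+1$, which are the ones used in
\cite{AT}.} It is real if its monodromy group is conjugate to a subgroup of
$\mathrm{SL}(2,\BR)$. The set of real opers is denoted by $\mathrm{Op}_\BR(C)$.
\end{defn}

We regard $\mathbf H_y$ as an operator on $\CH_0\oplus\CH_1$ which exchanges the
two summands, and use two results of Etingof, Frenkel and Kazhdan.
\begin{itemize}
\item[(A)] The operators $\mathbf H_y$, $y\in C$, are compact and self-adjoint,
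commute with each other, and have no common kernel. Hence $\CH_0\oplus\CH_1$ is
an orthogonal sum of joint eigenspaces $\CE_\beta$. On $\CE_\beta$ one has
$\mathbf H_y=\beta(y)$, with $\beta:C\to\BR$ not identically zero.
\item[(B)] Each eigenvalue $\beta$ is a smooth solution of
$(\pa_y^2+t_\beta)\beta=0$ for some oper $\pa_y^2+t_\beta$.
\end{itemize}
For (A) see \cite[Section 2.16]{EFK4}, in particular Corollary 2.32. Statement
(B) is the universal oper equation \cite[Proposition 3.10]{EFK4} applied to an
eigenstate; the coefficients $E_r$ are given by the eigenvalues of the Hitchin
Hamiltonians. For $s_r=0$ see \cite[Section 3 and Corollary 4.14]{EFK3}.

The formulation in \cite{AT} uses the Baxter operators
$\mathbf Q_y=\mathbf K\mathbf H_y$ on a single space $\CH_i$. Here
$\mathbf K:\CH_{i+1}\to\CH_i$ is a unitary identification for which there is an
orthogonal decomposition into joint eigenspaces,
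\begin{equation}\label{Baxter}
\CH_i=\bigoplus_{\chi\in\CS}\CH_\chi,\qquad \mathbf Q_y|_{\CH_\chi}=\chi(y).
\end{equation}
We allow any $\mathbf K$ with this property. One is exhibited in
Remark~\ref{Krem}.

\subsection{Formulation of the correspondence}

The following description of real opers is well known \cite{Te,EFK1,EFK3}.

\begin{lem}\label{real}
An oper is real if and only if $(\pa_y^2+t)\chi=0$ has a non-zero solution
$\chi:C\to\BR$. Such a solution is real-analytic and unique up to a real factor.
For every $\epsilon>0$ it satisfies
\begin{equation}\label{bounds}
\begin{aligned}
\chi&=\CO(|y-z_r|^{1-\epsilon}),&\quad \pa_y\chi&=\CO(|y-z_r|^{-\epsilon})
&&\text{for }y\to z_r,\ r<n,\\
\chi&=\CO(|y|^{1+\epsilon}),& \pa_y\chi&=\CO(|y|^{\epsilon})
&&\text{for }y\to\infty .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
A real solution also solves the complex conjugate equation. Locally it is
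therefore of the form $\sum_{a,b}h_{ab}\eta_a\bar\eta_b$, where $\eta_1,\eta_2$ is
a basis of holomorphic solutions and $h$ is a constant Hermitian matrix. It is
single-valued exactly when $h$ is invariant under the monodromy. The holomorphic
solutions behave like $(y-z_r)^{\frac12\pm\ii s_r}$ at $z_r$ and like
$y^{\frac12\pm\ii s_n}$ at infinity, with a logarithm in one of them when
$s_r=0$. This gives \eqref{bounds}.

The monodromy is irreducible. Indeed, if $\eta$ spanned an invariant line, then
$\eta'/\eta$ would be a rational function with residue $\frac12\pm\ii s_r$ at
$z_r$ and residue $1$ at its other poles, and asymptotic to
$(\frac12\pm\ii s_n)/y$ at infinity. Taking real parts in the residue theorem
would give $\frac{n-1}2\leq\frac12$.

A non-zero invariant $h$ is thus non-degenerate, and unique up to scale by
Schur's lemma. It is not definite, because the monodromy around $z_1$ has
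eigenvalues $-e^{\pm2\pi s_1}$ and is a Jordan block when $s_1=0$. So $h$ exists
exactly when the monodromy is conjugate into $\mathrm{SU}(1,1)$, which is itself
conjugate to $\mathrm{SL}(2,\BR)$.
\end{proof}

\begin{thm}\label{main}
The eigenspaces $\CH_\chi$ are one-dimensional, and sending $\chi$ to the oper
that annihilates it is a bijection $\CS\to\mathrm{Op}_\BR(C)$.

More precisely, the spaces $\CH_i$ have orthonormal bases $(\Psi_{t,i})$ indexed
by $t\in\mathrm{Op}_\BR(C)$ with
\begin{equation}\label{basis}
\mathbf H_y\Psi_{t,i}=\beta_t(y)\,\Psi_{t,i+1}\qquad(y\in C),
\end{equation}
where $\beta_t$ is a non-zero real solution of $(\pa_y^2+t)\beta_t=0$. The
spaces $\CH_\chi$ are the lines $\BC\Psi_{t,i}$.
\end{thm}

\section{The SoV transformation}

The transformation consists of a Fourier transformation followed by a change of
variables. We need only its definition and its unitarity.

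\subsection{Fourier transformation}

The dual of $V$ is $V^*=\{\bm k\in\BC^{n-1}:\sum_rk_r=0\}$, with coordinates
$k_r$, $r\geq2$, and pairing $\bm k\cdot\bm x=\sum_rk_rx_r$. We put
$\mathrm e(\zeta)=\exp(-2\pi\ii\,\mathrm{Re}\,\zeta)$ and denote by a hat the
Fourier transformation with kernel $\mathrm e(\bm k\cdot\bm x)$, in either
direction. It is unitary on $L^2$ and extends to tempered distributions. The
next lemma is classical.

\begin{lem}\label{Fourier}
The Fourier transformation maps $\CH_J(V)$ unitarily onto $\CH_{\bar J}(V^*)$.
\end{lem}

\begin{proof}
For a Schwartz function $f$ on $V$ or on $V^*$ let
\[
(A_Jf)(v)=\int_\BC\frac{d^2\lambda}{|\lambda|^2}\;|\lambda|^{-2J}f(\lambda v).
\]
This function is homogeneous and continuous for $v\neq0$, so it lies in $\CH_J$.
Substituting $v=\lambda(\bm\xi,1)$ and using $J+\bar J=-N$ gives
\begin{equation}\label{unfold}
\langle\Psi,A_Jf\rangle=\int dv\;\Psi(v)\overline{f(v)}\qquad(\Psi\in\CH_J).
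\end{equation}
In particular the functions $A_Jf$ are dense in $\CH_J$. Taking $\Psi=A_Jg$, and
then using Plancherel's theorem and $\lambda\mapsto1/\lambda$, we find
\[
\langle A_Jg,A_Jf\rangle
=\int\frac{d^2\lambda}{|\lambda|^2}\,|\lambda|^{-2J}\int_V dv\;g(\lambda v)\overline{f(v)}
=\langle A_{\bar J}\hat g,A_{\bar J}\hat f\rangle .
\]
Hence $A_Jf\mapsto A_{\bar J}\hat f$ extends to a unitary map $\mathsf F$. By
\eqref{unfold} we have $\int\mathsf F\Psi\,\overline{\hat f}=\int\Psi\,\overline f$
for all $f$, which says that $\mathsf F\Psi=\widehat\Psi$.
\end{proof}

\subsection{Separation of Variables}

The map $\bm k\mapsto P(y)\sum_rk_r/(y-z_r)$ identifies $V^*$ with the
polynomials in $y$ of degree at most $d$. The monic polynomial with roots
$\bm y=(y_1,\dots,y_d)$ corresponds to the vector $\bm\kappa(\bm y)$ with
components
\begin{equation}\label{kappa}
\kappa_r(\bm y)=\frac{1}{P'(z_r)}\prod_{a=1}^d(z_r-y_a).
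\end{equation}
Let $\Skl$ be the space of symmetric functions on $\BC^d$ that are
square-integrable for
\[
d\mu(\bm y)=|\Delta(\bm y)|^2\prod_{a=1}^d\frac{d^2y_a}{|P(y_a)|^2},\qquad
\Delta(\bm y)=\prod_{a<b}(y_b-y_a).
\]
For $\Psi\in\CH_i$ we define
\begin{equation}\label{SoV}
(\SoV_i\Psi)(\bm y)=c_0\prod_r|\kappa_r(\bm y)|^{2j_r+2}\;
\widehat\Psi(\bm\kappa(\bm y)).
\end{equation}

\begin{lem}\label{unitary}
For a suitable constant $c_0>0$ the maps $\SoV_i:\CH_i\to\Skl$ are unitary.
\end{lem}

\begin{proof}
Use the coefficients of the polynomial as coordinates on $V^*$. Up to a
constant, $\|\widehat\Psi\|^2$ is then the integral of $|\widehat\Psi|^2$ over the
monic polynomials. The map from roots to coefficients has degree $d!$ and real
Jacobian $|\Delta|^2$. So $\widehat\Psi\mapsto\widehat\Psi\circ\bm\kappa$ is a
multiple of a unitary map onto the symmetric part of
$L^2(\BC^d,|\Delta|^2d\bm y)$. The prefactor in \eqref{SoV} has modulus
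$c_0\prod_r|\kappa_r|$, which is a constant times $\prod_a|P(y_a)|$. Now apply
Lemma~\ref{Fourier}.
\end{proof}

\section{Proof of the analytic Langlands correspondence}

For a function $\chi$ on $C$ we write $\phi_\chi(\bm y)=\chi(y_1)\cdots\chi(y_d)$.
The theorem rests on two statements, proved in Sections~\ref{sec:fact}
and~\ref{sec:orth}.

\begin{propn}[Factorisation]\label{fact}
Let $\Psi\in\CH_i$ and $\Psi'\in\CH_{i+1}$ satisfy
$\mathbf H_y\Psi=\beta(y)\Psi'$ for all $y\in C$, where $\beta$ is real-analytic
and not identically zero. Then $\SoV_{i+1}\Psi'$ is a multiple of $\phi_\beta$.
\end{propn}

\begin{propn}[Orthogonality]\label{orth}
Let $\chi$ and $\tilde\chi$ be non-zero real solutions for real opers $t$ and
$\tilde t$. Then $\phi_\chi$ and $\phi_{\tilde\chi}$ are non-zero elements of
$\Skl$. They are orthogonal if $t\neq\tilde t$.
\end{propn}

\begin{proof}[Proof of Theorem \ref{main}]
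Let $(\Psi_0,\Psi_1)\in\CE_\beta$ be non-zero, so that
$\mathbf H_y\Psi_i=\beta(y)\Psi_{i+1}$ for both values of $i$. By (B) and
Lemma~\ref{real}, the oper $t_\beta$ is real and $\beta$ is real-analytic.
Self-adjointness of $\mathbf H_y$ gives $\|\Psi_0\|=\|\Psi_1\|$. By
Proposition~\ref{fact}, both $\SoV_0\Psi_0$ and $\SoV_1\Psi_1$ are non-zero
multiples of $\phi_\beta$.

It follows from (A) and Lemma~\ref{unitary} that the functions $\phi_\beta$ span
a dense subspace of $\Skl$. Suppose that a real oper, with solution $\chi$, were
different from every $t_\beta$. By Proposition~\ref{orth}, $\phi_\chi$ would be a
non-zero vector orthogonal to this subspace, which is impossible. So every real
oper occurs.

For each real oper $t$ choose an eigenvalue $\beta_t$ with oper $t$, and a vector
$(\Psi_{t,0},\Psi_{t,1})\in\CE_{\beta_t}$ whose components have norm one. Then
\eqref{basis} holds. For fixed $i$ the vectors $\Psi_{t,i}$ are orthonormal by
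Proposition~\ref{orth}. They are complete because the line $\BC\phi_\beta$ depends
only on $t_\beta$, by Lemma~\ref{real}.

Finally, on $\CH_i$ we have $\mathbf Q_y^*\mathbf Q_{y'}=\mathbf H_y\mathbf H_{y'}$.
This operator acts on $\Psi_{t,i}$ by $\beta_t(y)\beta_t(y')$, a function of
$(y,y')$ which determines $t$. The joint eigenspaces of these operators are
therefore the lines $\BC\Psi_{t,i}$. On $\CH_\chi$ they act by
$\overline{\chi(y)}\chi(y')$. Hence $\CH_\chi$ is one of these lines, and $\chi$ is
a non-zero multiple of the corresponding $\beta_t$. By \eqref{Baxter}, each line
occurs exactly once.
\end{proof}

\begin{rem}\label{Krem}
The proof shows that $\Psi_{t,i}$ is proportional to
$\SoV_i^{-1}\phi_{\beta_t}$, which is the formula for the eigenstates in
\cite{AT}. In particular $\mathbf K=\SoV_i^{-1}\SoV_{i+1}$ has the property
\eqref{Baxter}. On $\CH_0\oplus\CH_1$ the spectrum is simple as well, with
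eigenvectors $(\Psi_{t,0},\pm\Psi_{t,1})$ and eigenvalues $\pm\beta_t$.
\end{rem}

\section{Factorisation of the eigenstates}\label{sec:fact}

We now prove Proposition~\ref{fact}. The only analytic point is an exchange of
two integrations, which we justify first.

\subsection{An estimate}

The following is the argument of \cite[Section 3]{EFK3} for the boundedness of
$\mathbf H_y$. We write $[\bm x]$ for the class of $\bm x$ in $V$.

\begin{lem}\label{estimate}
For $\Psi\in\CH_i$ the integral
$\int_{\BC^{n-1}}d\bm x\;|(\mathbb H_y\Psi)(\bm x)|\,(1+|[\bm x]|)^{-N-1}$
is bounded uniformly for $y$ in compact subsets of $C$.
\end{lem}

\begin{proof}
Take $\bm x=(0,\xi_2,\dots,\xi_{n-2},1)$ and fix $u$. Put
$v_r=(y-z_r)/(x_r-u)$ and $\xi_r'=(v_r-v_1)/(v_{n-1}-v_1)$. Each $\xi'_r$ is a
M\"obius function of $\xi_r$ alone. Translation invariance and homogeneity of
$\Psi$ give
\[
|(\mathbb H_y\Psi)(\bm x-u\bm1)|=\nu_y(u)\,|\Psi(0,\bm\xi',1)|
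\prod_{r=2}^{n-2}\Big|\frac{d\xi'_r}{d\xi_r}\Big|,
\]
where
\[
\nu_y(u)=\frac{|(y-z_1)(y-z_{n-1})|}{|u\,(u-1)\,((z_{n-1}-z_1)u-y+z_1)|}.
\]
The $L^2$-norm of the left side in $\bm\xi$ is thus $\nu_y(u)\|\Psi\|$. The three
poles of $\nu_y$ are distinct, so $\int d^2u\,\nu_y(u)$ is finite and locally
bounded in $y\in C$. By Minkowski's inequality,
$\int d^2u\,|(\mathbb H_y\Psi)(\bm x-u\bm1)|$ is an element of $\CH_{-N/2}(V)$ with
locally bounded norm. Apply \eqref{tempered} to this element.
\end{proof}

\subsection{Symmetry in the point of modification}

\begin{proof}[Proof of Proposition \ref{fact}]
The dependence of $\mathbb H_y\Psi$ on $y$ is only a rescaling of the variables.
Indeed, with $D_y=\mathrm{diag}(y-z_1,\dots,y-z_{n-1})$ we have
\[
(\mathbb H_y\Psi)(\bm x)=\prod_r|y-z_r|^{2j_r}\;w(D_y^{-1}\bm x),\qquad
w(\bm x):=\prod_r|x_r|^{4j_r}\,\Psi(x_1^{-1},\dots,x_{n-1}^{-1}).
\]
Let $g\in C_c^\infty(V^*)$, and regard $\hat g$ as a translation invariant function
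on $\BC^{n-1}$. Pairing $\beta(y)\Psi'=\mathbf H_y\Psi$ with $\hat g$ gives
\begin{equation}\label{slice}
\beta(y)\int_{V^*}d\bm k\;\widehat{\Psi'}\,g
=\frac1\pi\int_{\BC^{n-1}}d\bm x\;(\mathbb H_y\Psi)\,\hat g
=\frac{B(y)}\pi\int_{\BC^{n-1}}d\bm x\;w(\bm x)\,\hat g(D_y\bm x),
\end{equation}
where $B(y)=\prod_r|y-z_r|^{2j_r+2}$. The integrals converge absolutely by
Lemma~\ref{estimate}.

Let $\Omega$ be the set of $\omega=(\rho,y_0,\bm y)\in\BC^\times\times C^{d+1}$ with
$y_0,\dots,y_d$ pairwise distinct, equipped with Lebesgue measure $d\omega$.
Define $\bm\ell(\omega)=\rho\,D_{y_0}\bm\kappa(\bm y)$. By \eqref{kappa} its
components are
\begin{equation}\label{ell}
\ell_r(\omega)=-\frac{\rho}{P'(z_r)}\prod_{a=0}^d(z_r-y_a).
\end{equation}
The key point is that they are symmetric in $y_0,y_1,\dots,y_d$.

Take $f\in C_c^\infty(\Omega)$. For fixed $y_0$, push the measure
$f\,d^2\rho\,d\bm y$ forward along $(\rho,\bm y)\mapsto\rho\,\bm\kappa(\bm y)$. This
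map is a local diffeomorphism to $V^*$ where $\rho\neq0$ and the $y_a$ are
distinct. The result is therefore $g_{y_0}(\bm k)\,d\bm k$, where
$g_{y_0}(\bm k)$ is smooth and compactly supported on $C\times V^*$. By
construction,
\[
\hat g_{y_0}(D_{y_0}\bm x)=\int d^2\rho\,d\bm y\;f(\omega)\,
\mathrm e(\bm\ell(\omega)\cdot\bm x).
\]
Apply \eqref{slice} with $y=y_0$ and $g=g_{y_0}$, divide by $B(y_0)$, and
integrate over $y_0$. The functions $\hat g_{y_0}$ are bounded by a fixed multiple
of $(1+|[\bm x]|)^{-N-1}$, so Lemma~\ref{estimate} allows us to exchange the
integrations over $y_0$ and $\bm x$. We obtain
\begin{equation}\label{sym}
\int_\Omega d\omega\;f(\omega)F(\omega)
=\frac1\pi\int_{\BC^{n-1}}d\bm x\;w(\bm x)\int_\Omega d\omega\;f(\omega)\,
\mathrm e(\bm\ell(\omega)\cdot\bm x),
\end{equation}
with the locally integrable function
$F(\omega)=B(y_0)^{-1}\beta(y_0)\,\widehat{\Psi'}(\rho\,\bm\kappa(\bm y))$.

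By \eqref{ell}, the right side of \eqref{sym} does not change when the arguments
$y_0,\dots,y_d$ of $f$ are permuted. Hence $F$ is symmetric in these variables
almost everywhere. The same is true of
\[
c_0\prod_r|\ell_r(\omega)|^{2j_r+2}\,F(\omega)
=|\rho|^{\gamma}\,\beta(y_0)\,(\SoV_{i+1}\Psi')(\bm y),
\]
where $\gamma=2\bar J_{i+1}+\sum_r(2j_r+2)$. Being real-analytic, $\beta$ is
non-zero almost everywhere, so we may divide by the symmetric function
$|\rho|^\gamma\beta(y_0)\cdots\beta(y_d)$. The quotient
$\SoV_{i+1}\Psi'/\phi_\beta$ is symmetric in $y_0,\dots,y_d$ and independent of
$y_0$. It is therefore constant.
\end{proof}

\section{Orthogonality of the products}\label{sec:orth}

\begin{proof}[Proof of Proposition \ref{orth}]
Consider the $d\times d$ matrix
\[
M_{ab}=\int_Cd^2y\;\frac{y^a\,\bar y^{\,b}}{|P(y)|^2}\,\chi(y)\tilde\chi(y),
\qquad 0\leq a,b\leq d-1 .
\]
We use \eqref{bounds} with $\epsilon=\frac14$. The integrand is
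$\CO(|y-z_r|^{-1/2})$ at $z_r$ and $\CO(|y|^{-7/2})$ at infinity, so the integrals
converge absolutely. Expanding the Vandermonde determinants $\Delta$ and
$\bar\Delta$ gives Andr\'eief's identity
\begin{equation}\label{det}
\int_{\BC^d}d\mu\;\phi_\chi\,\phi_{\tilde\chi}=d!\,\det M .
\end{equation}
For $\tilde\chi=\chi$ this shows that $\phi_\chi\in\Skl$. It is non-zero since
$\chi$ is continuous and not identically zero.

Now let $t\neq\tilde t$. The difference $t-\tilde t$ has at most simple poles at
the points $z_r$, and is $\CO(y^{-3})$ at infinity. Hence $t-\tilde t=q/P$ for a
non-zero polynomial $q=\sum_{a=0}^{d-1}q_ay^a$. The Wronskian
$W=\chi\,\pa_y\tilde\chi-\tilde\chi\,\pa_y\chi$ is single-valued and satisfies
$\pa_yW=(t-\tilde t)\chi\tilde\chi$. Since $\bar y^{\,b}/\overline{P(y)}$ is
anti-holomorphic on $C$, it follows that
\[
\sum_{a=0}^{d-1}q_aM_{ab}
=\int_Cd^2y\;\pa_y\bigg(\frac{\bar y^{\,b}\,W(y)}{\overline{P(y)}}\bigg).
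\]
By \eqref{bounds}, the function in brackets is $\CO(|y-z_r|^{-1/2})$ at $z_r$ and
$\CO(|y|^{-3/2})$ at infinity. Apply Stokes' theorem on the disc $|y|\leq R$ with
discs of radius $1/R$ around the points $z_r$ removed. Each boundary term is
$\CO(R^{-1/2})$, so the integral over $C$ vanishes for every $b$.

Thus $(q_a)$ is a non-zero null vector of $M$, and $\det M=0$. As
$\phi_{\tilde\chi}$ is real, \eqref{det} gives
$\langle\phi_\chi,\phi_{\tilde\chi}\rangle=0$.
\end{proof}

\end{document}
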